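\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Prescribing the Gaussian and normal curvatures]{On prescribing the Gaussian and normal curvatures of closed surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobians of the two components of the Gauss map of an oriented surface in $\R^4$ are $\frac12(K\pm K^N)$, where $K$ and $K^N$ are the Gaussian and normal curvatures. We study the problem of prescribing both functions on a closed surface. For a generic pair of functions whose values surround the origin, we give a necessary and sufficient condition for a smooth solution in any given regular homotopy or isotopy class. The condition depends only on which of three rays of the plane are met by the values of the pair. For embedded spheres and tori we solve the generic problem with no further hypothesis. Finally, we determine which transverse pairs of nonempty curves are the singular sets of the two components.
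\end{abstract}

\maketitle

\section{Introduction}

The Gauss--Bonnet formula restricts the sign of the curvature of a closed surface. Kazdan and Warner \cite{KW} proved that it is the only restriction: every smooth function satisfying the sign condition is the curvature of some metric. Converse theorems of this kind are also known for closed curves, in the plane \cite{Gl}, \cite{DGPV} and in space \cite{GR}.

A closed oriented surface $M$ in $\R^4$ has two curvature functions, the Gaussian curvature $K$ and the normal curvature $K^N$. Their integrals are $2\pi\chi$ and $2\pi e$, where $\chi$ and $e$ are the Euler numbers of the tangent and normal bundles. The Gauss map has two components $g_1,g_2$ with values in spheres, and their Jacobians are $\frac12(K+K^N)$ and $\frac12(K-K^N)$; see \cite{CS}, \cite{HO}, \cite{We}. Domitrz, Hern\'andez-Mart\'inez and S\'anchez-Bringas \cite{DHS} showed that $g_1$ and $g_2$ generically have only folds and cusps, and obtained formulas of Gauss--Bonnet type for their singular sets. This raises the inverse questions. Which pairs of functions are $(K,K^N)$, and which pairs of curves are the singular sets of $g_1$ and $g_2$?

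The function $K$ alone can be prescribed by combining \cite{KW} with the recent theorem that every closed Riemannian surface has a smooth isometric immersion into $\R^4$ \cite{OAI}. That construction does not control $K^N$. Surfaces on which $K^N$ has a constant sign, or equals $\pm K$, were studied in \cite{L1}, \cite{L2}, \cite{A1} and \cite{A2}. We know of no earlier existence theorem for a general pair on a closed surface. The problem is a system of two second-order equations for the two normal components of the surface. It has real characteristics at every point, and their number may change from point to point.

We regard the pair as a map $k:M\to\R^2$ and consider the three rays from the origin in the directions $(1,0)$, $(-1,1)$ and $(-1,-1)$. Suppose that the origin is interior to the convex hull of $k(M)$. Our main result (Theorem \ref{main}) says the following for an open and dense set of such maps. If $k(M)$ meets at least two of the rays, then $k=(K,K^N)$ for a smooth immersion in any regular homotopy class fixed in advance, or for a smooth embedding of any knot type fixed in advance. If $k(M)$ meets only the first, second or third ray, then this holds exactly when $e=0$, $e=2\chi$ or $e=-2\chi$, respectively. We also characterize all the generic pairs that come from embedded spheres and tori (Theorem \ref{embedded}).

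As an application, we determine the possible transverse pairs of nonempty singular sets of $g_1$ and $g_2$ (Theorem \ref{singular}). For embeddings there is no restriction at all, and the signed numbers of cusps of the two components are arbitrary even integers (Corollary \ref{cusps}). For a single map between surfaces, not subject to any differential equation, the corresponding problem was solved by Eliashberg \cite{E} and Ryabichev \cite{Ry}.

As in \cite{Gl} and \cite{KW}, we solve $(K,K^N)=k\circ\varphi$ with an unknown diffeomorphism $\varphi$. We first construct a surface with a foliation by noncharacteristic curves outside finitely many discs. The three rays determine the possible behavior around these discs. We then let $\varphi$ oscillate rapidly, so that $k\circ\varphi$ has the right local averages, and absorb the oscillation into the immersion. The corrugations and loops come from the convex integration of Nash, Kuiper and Gromov \cite{Gr}. Expansions of a corrugation to high order are also used, for the metric, in \cite{OAI}. The final correction uses an argument of Tougeron \cite{T}.

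We do not describe the generic set explicitly, and we do not prescribe the positions of the cusps. For embeddings of genus at least two, the pairs with $K+\lambda K^N\le0$ for some constant $\lambda\in[-1,1]$ remain undecided.

Section 2 collects the formulas we need. Section 3 gives the necessary condition and states the main theorem. Sections 4 and 5 contain the local models and the foliation. In Section 6 we approximate the given pair, and in Section 7 we pass to exact solutions. Section 8 contains the applications and an example.

\section{Preliminaries}

Throughout, $M$ is a closed, connected, oriented surface, maps are smooth, and spaces of maps have the $C^\infty$ topology. A \emph{class} $\mathcal C$ is a regular homotopy class of immersions, or an isotopy class of embeddings, of $M$ into $\R^4$. A class is open in the $C^1$ topology. It is invariant under dilations and under diffeomorphisms of $M$ isotopic to the identity. The normal Euler number $e$ is constant on a class. It is even, and it is zero for embeddings.

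\subsection{The second-order invariants}
For an immersion $f$ we write $\kappa_f=(K,K^N):M\to\R^2$, so that
\begin{equation}\label{GB}
\int_M\kappa_f\,dA=2\pi(\chi,e).
\end{equation}
We regard the oriented tangent and normal planes as complex lines. For a unit tangent vector $v$, put $P=II(v,v)$, $Q=II(v,iv)$ and $X=II(iv,iv)$. These vectors depend only on the line spanned by $v$. The Gauss and Ricci equations are
\begin{equation}\label{GR}
K=\langle P,X\rangle-|Q|^2,\qquad K^N=\det(P-X,Q).
\end{equation}
In a local frame, with $v=e^{i\alpha}$, we have
\[
P=A_{-1}e^{-2i\alpha}+A_0+A_1e^{2i\alpha},\qquad Q=\frac12\frac{dP}{d\alpha}.
\]
The coefficient $A_j$ is a section of $TM^\perp\otimes TM^{-2j}$, a complex line bundle with Euler number $e-2j\chi$. Substitution in (\ref{GR}) gives
\begin{equation}\label{moment}
\kappa_f=\sum_{j=-1}^1|A_j|^2\ell_j,\qquad \ell_0=(1,0),\quad \ell_{\pm1}=(-2,\pm2).
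\end{equation}

\subsection{Noncharacteristic directions}
We define a function on tangent lines by
\begin{equation}\label{F}
F=\langle P,Q\rangle=-\im\big((A_1\bar A_0+\bar A_{-1}A_0)e^{2i\alpha}\big)-2\im\big(A_1\bar A_{-1}e^{4i\alpha}\big).
\end{equation}
A line is \emph{noncharacteristic} if $F\ne0$ on it. Such a line exists at a point unless two of the $A_j$ vanish there, which is a condition of codimension $4$.

Let $(x,y)$ be local coordinates and take $v$ along $\partial_y$. Then $P$ and $Q$ do not depend on $f_{xx}$. By (\ref{GR}), $\kappa_f$ is an affine function of $f_{xx}$ when $df$, $f_{xy}$ and $f_{yy}$ are fixed. We denote its linear part on the normal plane by
\begin{equation}\label{Lambda}
\Lambda:T_pM^\perp\to\R^2 .
\end{equation}
It is a positive multiple of $Y\mapsto(\langle P,Y\rangle,\det(Q,Y))$. Hence $\det\Lambda$ is a nonvanishing multiple of $F(\partial_y)$.

\begin{lemma}\label{submersion}
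On the $4$-jets at a point that have a noncharacteristic line, the maps $j^4f\mapsto j^2\kappa_f$ and $j^4f\mapsto(j^2f,D\kappa_f,D^2\kappa_f)$ are submersions.
\end{lemma}

\begin{proof}
Take $\partial_y$ noncharacteristic. A derivative $\partial^\gamma\kappa_f$ depends on the normal part of $\partial^\gamma f_{xx}$ through the isomorphism $\Lambda$. Every other derivative of $f$ that occurs in it has lower order, or the same order and fewer $x$-derivatives. So the differentials are triangular and onto.
\end{proof}

\section{The three rays}

Let $L_j=\{t\ell_j:t\ge0\}$ for $j=-1,0,1$. A \emph{pair} is a map $k=(k_1,k_2):M\to\R^2$.

\begin{defn}
A pair $k$ \emph{surrounds the origin} if $0\in\Int\conv k(M)$. It is \emph{admissible} for a class with normal Euler number $e$ if $(2\chi,e)$ lies in the linear span of the vectors $(1,j)$ with $k(M)\cap L_j\neq\emptyset$.
\end{defn}

Thus $k$ surrounds the origin when every nontrivial linear combination of $k_1$ and $k_2$ changes sign. A pair that meets two rays is always admissible. A pair that meets only $L_j$ is admissible if and only if $e=2j\chi$. The next argument is of the kind introduced by Little \cite{L1}, \cite{L2}.

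\begin{prop}\label{necessary}
If $f\in\mathcal C$, then $\kappa_f$ is admissible for $\mathcal C$.
\end{prop}

\begin{proof}
By (\ref{moment}), at a zero of $A_j$ the value of $\kappa_f$ lies in the closed sector spanned by the two rays other than $L_j$. Suppose that the connected set $\kappa_f(M)$ meets $L_j$ and no other ray. Then it misses that sector. So $A_j$ has no zeros and $e-2j\chi=0$. If $\kappa_f(M)$ meets no ray, it misses two of the three closed sectors. Then two of the numbers $e-2j\chi$ vanish, and $e=\chi=0$.
\end{proof}

Put $\mathcal R(\mathcal C)=\{\kappa_f:f\in\mathcal C\}\subset C^\infty(M,\R^2)$. The main theorem is a converse of Proposition \ref{necessary}.

\begin{thm}\label{main}
A pair $k$ lies in the closure of the interior of $\mathcal R(\mathcal C)$ in each of the following cases.
\begin{itemize}
\item[(a)] $k$ surrounds the origin and is admissible for $\mathcal C$.
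\item[(b)] $M$ is a sphere, $\mathcal C$ contains a round embedding, and $k(M)$ meets $L_0$.
\end{itemize}
Consequently, for every class $\mathcal C$ there is an open and dense subset of the pairs surrounding the origin on which the following holds: $k=(K,K^N)$ for some $f\in\mathcal C$ if and only if $k$ is admissible for $\mathcal C$.
\end{thm}

The proof occupies Sections 4--7. We begin with a reduction. Let $\mathcal I$ be the set of $j$ with $k(M)\cap L_j\ne\emptyset$ in case (a), and let $\mathcal I=\{0\}$ in case (b). For each $j\in\mathcal I$ choose a point mapped to $L_j$. A small perturbation makes these points regular without changing their values. Then $k(M)$ contains a ball centered at a nonzero point of each of these rays. By Sard's theorem, after adding a small constant vector to $k$ we may assume that
\begin{equation}\label{prepared}
\text{for every $j\in\mathcal I$, the set $L_j\cap k(M)$ contains a nonzero regular value of $k$.}
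\end{equation}
We fix such a pair $k$ until the end of Section 6, and put $\Omega=\Int\conv k(M)$.

\section{Local models}

For $w:\C\to\C$ we treat the Hessian $D^2w$ as a second fundamental form, and define $\kappa(D^2w)$ and $F(D^2w)$ by (\ref{moment}) and (\ref{F}). Let
\[
q_0=\tfrac12|z|^2,\qquad q_1=\tfrac12z^2,\qquad q_{-1}=\tfrac12\bar z^2,\qquad z=x+iy.
\]
For $D^2q_j$ we have $P=e^{2ij\alpha}$, $Q=ijP$, $\kappa=\ell_j$ and $F=0$.

\begin{lemma}\label{core}
Let $j\in\{-1,0,1\}$, $n\in\{-1,1\}$ and $h,\delta>0$. There are a map $w:\C\to\C$ and a closed disc $D$ bounded by an ellipse such that:
\begin{enumerate}
\item $w=hq_j$ outside a compact set, and $|D^2w-hD^2q_j|<\delta$ everywhere;
\item $\kappa(D^2w)$ is an embedding on $D$;
\item on $\partial D$ we have $F(D^2w)>0$ in the direction $\alpha=\frac\pi4+\frac n2\nu$, where $\nu$ is the angle of the outer normal.
\end{enumerate}
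\end{lemma}

\begin{proof}
Put $h_\eta(x)=h+\eta x$ for $|x|\le10$ and a small $\eta>0$. For a much smaller $\gamma>0$ we choose a form $\sigma(x)$ whose coefficients satisfy
\begin{equation}\label{coeff}
A_1\bar A_0+\bar A_{-1}A_0=-\gamma x,\qquad A_1\bar A_{-1}=-i\gamma/2,\qquad A_j=h_\eta .
\end{equation}
If $j=\pm1$, the second equation gives $A_{-j}$, and the first is then an invertible real linear equation for $A_0$. If $j=0$, we take for $A_1$ and $\bar A_{-1}$ the two numbers
\[
-\frac{\gamma x}{2h_\eta}\pm\frac{\sqrt\gamma}2\sqrt{2i+\gamma x^2/h_\eta^2}.
\]
In all cases $\sigma\to h_\eta D^2q_j$ in $C^\infty$ as $\gamma\to0$. So $\kappa(\sigma(x))$ is $C^1$-close to $h_\eta(x)^2\ell_j$, and it is an embedded arc. By (\ref{F}) and (\ref{coeff}),
\begin{equation}\label{Fcore}
F(\sigma(x))=\gamma(\cos4\alpha+x\sin2\alpha).
\end{equation}

Let $w=w_0(x)+yw_1(x)+\frac12y^2w_2(x)$ be the map with zero $1$-jet at the origin and $D^2w(x,0)=\sigma(x)$. It is $C^\infty$-close to $hq_j$ on $|z|\le10$. We cut off $w-hq_j$ in $5\le|z|\le10$ and obtain (1).

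By (\ref{Fcore}), the $x$-axis is noncharacteristic. Add to $w$ the term $\lambda^{-3}g(\lambda y)w_3(x)$, where $g$ and $w_3$ have compact support and $g(t)=t^3/6$ near $0$. This preserves $D^2w$ on the axis and changes it by $O(1/\lambda)$ elsewhere. It changes $\partial_y\kappa(D^2w)$ on the axis by an invertible linear function of $w_3$. We choose $w_3$ so that $\kappa(D^2w)$ has rank two along $[-2,2]$, and then take $\lambda$ large. Now $\kappa(D^2w)$ embeds a neighborhood of this segment.

Let $D=\{x^2/4+y^2/b^2\le1\}$ with $b$ small, so that (2) holds. On $\partial D$ we have $x=4\cos\nu/\sqrt{4\cos^2\nu+b^2\sin^2\nu}$, and so $x\cos\nu\ge2\cos^2\nu$. For the direction in (3), $\sin2\alpha=\cos\nu$. Therefore
\[
F(\sigma(x))=\gamma(1-2\cos^2\nu+x\cos\nu)\ge\gamma .
\]
Since $D^2w(x,y)=\sigma(x)+O(b)$ on $D$, (3) follows.
\end{proof}

\section{A foliation by noncharacteristic curves}

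\begin{prop}\label{initial}
There are an immersion $f\in\mathcal C$, finitely many disjoint closed discs $D_\iota\subset M$, and a line field $\xi$ on a neighborhood of $M_0=M\setminus\bigcup\Int D_\iota$, such that:
\begin{enumerate}
\item $\kappa_f(M)\subset\Omega$;
\item $\xi$ is noncharacteristic;
\item $\kappa_f=k\circ\varphi$ on a neighborhood of $\bigcup D_\iota$, where $\varphi$ is an orientation preserving embedding of that neighborhood into $M$;
\item every arc of a leaf of $\xi$ centered at a point of $M_0$ meets $\Int M_0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the indices.} There are finitely many couples $(j_\iota,n_\iota)\in\mathcal I\times\{-1,1\}$ with
\begin{equation}\label{indices}
\sum n_\iota=2\chi,\qquad \sum j_\iota n_\iota=e .
\end{equation}
If $\mathcal I$ has at most one element, this follows from admissibility, which also holds in case (b). If $\mathcal I$ contains $j\ne j'$, it follows because $(2\chi,e)$ is an integer combination of $(1,j)$ and $(1,j')$, as $e$ is even.

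By (\ref{prepared}) we can choose $h_\iota>0$ such that the points $h_\iota^2\ell_{j_\iota}$ are distinct regular values of $k$ lying in $k(M)$. Let $Z$ be their convex hull, together with the origin in case (a). Then $Z$ is a compact subset of $\Omega$. Below $\delta$ is small, and the constants in $O(\cdot)$ depend only on the $h_\iota$.

\emph{Step 2: inserting the models.} In case (a), take any immersion in $\mathcal C$ and one point for each $\iota$. After a $C^1$-small change, it is the graph of $q_{j_\iota}$, with slope at most $\delta$, on a small disc $\Delta_\iota$ about that point. We dilate it so that $|II|\le\delta$ everywhere. On $\Delta_\iota$ it becomes the graph of $m_0q_{j_\iota}$, and we may assume $0<m_0\le h_\iota$.

In case (b), let $m_0$ be one of the $h_\iota$ and take a round sphere of curvature $m_0^2$. A change of size at most $\delta$ in $C^2$ makes it the graph of $m_0q_0$, with slope at most $\delta$, on small discs $\Delta_\iota$.

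In both cases we now replace $m_0q_{j_\iota}$ by $m(r)q_{j_\iota}$, where $r=|z|$. The function $m$ is monotone, equals $h_\iota$ near $0$, equals $m_0$ outside a very small disc, and satisfies $|rm'|+|r^2m''|\le\delta m$. It is obtained by letting $\log m$ vary slowly with $\log r$.

Inside the disc where $m=h_\iota$ we replace $h_\iota q_{j_\iota}$ by $\eps^2w(z/\eps)$. Here $w$ is given by Lemma \ref{core} for $j_\iota,n_\iota,h_\iota,\delta$. In the coordinate $z/\eps$, the second fundamental form of this graph converges to $D^2w$ in $C^\infty$ as $\eps\to0$. So properties (2) and (3) of the lemma hold for the graph itself on $D_\iota=\eps D$.

Let $f$ be the resulting immersion. It belongs to $\mathcal C$, since apart from the dilation all changes are $C^1$-small. On $\Delta_\iota$ we have
\begin{equation}\label{neck}
II=m\,\big(D^2q_{j_\iota}+O(\delta)\big),
\end{equation}
and $\kappa_f(M)$ lies within $O(\delta)$ of $Z$.

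The map $k:M\to\R^2$ has degree zero. Hence $h_\iota^2\ell_{j_\iota}$ has preimages with both signs of the Jacobian. We compose $\kappa_f$ near $D_\iota$ with a local inverse of $k$ of the appropriate sign. This gives (3).

\emph{Step 3: the line field.} On $\partial D_\iota$ let $\xi$ be the line field of Lemma \ref{core}. Its index is $n_\iota/2$. By (\ref{indices}) and the Poincar\'e--Hopf theorem, it extends to a neighborhood of $M_0$. At a point where a leaf is tangent to the ellipse $\partial D_\iota$, its curvature in the coordinate plane is $\pm\frac12$ times that of the ellipse. So the leaf lies locally outside $D_\iota$, and (4) holds.

Evaluate $P$ and $Q$ on $\xi$, and put $S=\frac12(P+Q)$ and $R=\frac12(P-Q)$. Then
\[
F=|S|^2-|R|^2 .
\]
By Step 2, $|R|\le|S|+O(\delta)$ on $M_0$. By (\ref{neck}), $S$ has no zeros on $\Delta_\iota\cap M_0$, and its winding number around $D_\iota$ is $j_\iota n_\iota$. These numbers add up to $e$. Therefore $S/|S|$ extends from these annuli to a unit normal field $N$ on $M_0$. In case (b) we take $N=S/|S|$ everywhere.

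Let $\delta'$ be a large constant multiple of $\delta$. Let $E$ be $\delta'N$ times a cutoff function that vanishes near $\partial M_0$ and equals $1$ outside a thin collar on which $F>0$. Then
\begin{equation}\label{formal}
|S+E|>|R|\quad\text{on }M_0,\qquad |E|\le\delta' .
\end{equation}

\emph{Step 4: removing $E$.} Cover $\supp E$ by small open sets $U_1,\dots,U_l\subset\Int M_0$, with no point in more than three of them. On $U_a$ choose a function $u_a$ with $du_a(v)=du_a(iv)\ne0$, where $v$ is a unit vector of $\xi$. By a partition of unity, write $E=\sum E_a$ with $E_a$ compactly supported in $U_a$. Let $b_a:U_a\to[0,1]$ have compact support and equal $1$ on $\supp E_a$.

Suppose that $T=S+E_a+\dots+E_l$ satisfies $|T|>|R|$, as (\ref{formal}) says for $a=1$. Let $J_0$ be the Bessel function. Define a function $\beta\ge0$, smaller than the first zero of $J_0$, and a normal field $Y$ depending on $\theta\in\R/\mathbb Z$, by
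\[
\frac{|T|}{J_0(\beta)}=|T|+\delta'b_a^2,\qquad Y=\left(\frac{e^{i\beta\cos2\pi\theta}}{J_0(\beta)}-1\right)T .
\]
Both are smooth, since $\beta$ is a smooth function of $b_a\sqrt{\delta'/|T|}$. The field $Y$ has mean zero in $\theta$, and $|Y|\le\beta|T|+\delta'=O(\sqrt\delta)$.

Let $W$ be the solution of $du_a(v)^2\,W_{\theta\theta}=Y$ with mean zero, and add $\lambda_a^{-2}W(p,\lambda_au_a(p))$ to $f$. We identify the normal planes of $C^1$-close immersions by orthogonal projection. The following statements then hold up to errors that are arbitrarily small when $1\ll\lambda_1\ll\dots\ll\lambda_l$. The form $II$ changes by $W_{\theta\theta}\,du_a^2$. So $P$, $Q$ and $S$ change by $Y$, and $R$ does not change. The next field $T$ is $T+Y-E_a$, and
\[
|T+Y-E_a|\ge|T|+\delta'b_a^2-|E_a|\ge|T|>|R| .
\]
After $l$ steps $|S|>|R|$ on $M_0$, which gives (2). The total change of $II$ at any point is $O(\sqrt\delta)$, so (1) holds for small $\delta$. The changes are $C^1$-small and vanish near the discs. Hence $f\in\mathcal C$, and (3) and (4) persist.
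\end{proof}

\section{Oscillating reparameterizations}

We fix an auxiliary metric on $M$, and denote by $I(p,\delta)$ the arc of a leaf of $\xi$ with center $p$ and length $2\delta$. A \emph{box} is an open coordinate rectangle $V$ in which $\partial_y$ is a unit vector of $\xi$. Integrals in $\theta$ are over $\R/\mathbb Z$ unless limits are shown.

\begin{lemma}\label{average}
Let $a\ge0$ have compact support in a box $V$, and let $\sigma:\R/\mathbb Z\to\R$. Let $\Phi_\theta$ be the flow of $a\partial_y$ at time $\sigma(\theta)$. For $0<\tau<\frac12$, the operator
\[
\mathcal Au=(1-\tau)u+\tau\int u\circ\Phi_\theta\,d\theta
\]
is invertible on $C^\infty(V,\R^2)$. Moreover, $\mathcal A^{-1}u=u$ outside $\supp a$, and $\mathcal A^{-1}u\to u$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Since $a\ge0$, we have $|da|\le C\sqrt a$. Along any orbit, $\int a\,dt$ is bounded by the height of $\supp a$. So the integral of $|da|$ over a time interval of length $t$ is at most $C'\sqrt t$. By Gronwall's inequality and induction on $r$, the derivatives of order at most $r$ of the flow at time $t$ are bounded by $C_r\exp(C_r\sqrt{|t|})$.

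Put $\mathcal Tu=\int u\circ\Phi_\theta\,d\theta$. Then $\mathcal T^nu$ is an average of compositions of $u$ with the flow at times $O(n)$. On a compact rectangle containing $\supp a$ we get $\|\mathcal T^nu\|_{C^r}\le C'_r\exp(C'_r\sqrt n)\|u\|_{C^r}$. Hence the series
\[
\mathcal A^{-1}u=\frac1{1-\tau}\sum_{n\ge0}\Big(\frac{-\tau}{1-\tau}\Big)^n\mathcal T^nu
\]
converges in every $C^r$. The other assertions follow from this formula, because $\mathcal Tu=u$ outside $\supp a$.
\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{step}
Let $f$ be an immersion of a box $V$ for which $\partial_y$ is noncharacteristic. Let $c,t:V\to\R^2$ and $s:V\to(0,\infty)$, and let $\mu:V\to[0,1]$ have compact support. Suppose that
\[
I(p,\delta)\subset V\quad\text{and}\quad t(p)\in\Int\conv c(I(p,\delta))\qquad\text{for all }p\in\supp\mu .
\]
Given $r\in\mathbb N$ and $\eta>0$, there are an immersion $f'$, a map $c'$ and a diffeomorphism $\psi$ of $V$, equal to $f$, $c$ and the identity outside a compact set, such that
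\begin{equation}\label{stepeq}
\kappa_{f'}-\kappa_f=s\,\big(c'\circ\psi-(1-\mu)c-\mu t\big).
\end{equation}
They can be chosen so that:
\begin{enumerate}
\item $\|c'-c\|_{C^r}<\eta$ and $\|f'-f\|_{C^1}<\eta$;
\item $\partial_y$ is noncharacteristic for $f'$;
\item $\psi$ is isotopic to the identity with compact support, and is uniformly within $\eta$ of a map $(x,y)\mapsto(x,y+d(x,y))$, where $d$ has compact support and $|d|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the loops.} Choose a compactly supported $a:V\to[0,1]$ that equals $1$ on all the arcs $I(p,\delta)$ with $p\in\supp\mu$. Choose a compactly supported $a_1:V\to[0,1]$ that equals $1$ on $\supp a$. Let $\Pi\subset V$ be a compact rectangle containing $\supp a_1$.

Let $\sigma$ map $\R/\mathbb Z$ onto $[-\delta,\delta]$ and vanish on an interval. Let $b(\theta)\ge0$ be supported in that interval and have integral $1$. With $\Phi_\theta$ and $\mathcal A$ as in Lemma \ref{average}, the positive probability density
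\[
\rho_*(p,\theta)=1+(1-\tau)a_1(p)(b(\theta)-1)
\]
satisfies $\int(u\circ\Phi_\theta)\rho_*\,d\theta=\mathcal Au$ for every $u$. Put
\[
c_0=\mathcal A^{-1}c,\qquad \gamma(p,\theta)=c_0(\Phi_\theta(p)).
\]
We fix $\tau$ so small that $\|c_0-c\|_{C^r}<\eta/2$ and that, for $p$ near $\supp\mu$, the point $t(p)$ is interior to the convex hull of the loop $\gamma(p,\cdot)$.

For these $p$, let $\bar\gamma$ and $G$ be the mean and the covariance matrix of the loop. The matrix $G$ is invertible. For any map $m$ into $\R^2$, the function $\varrho[m]=\langle G^{-1}m,\gamma-\bar\gamma\rangle$ satisfies
\begin{equation}\label{cov}
\int\varrho[m]\,d\theta=0,\qquad\int\gamma\,\varrho[m]\,d\theta=m .
\end{equation}
The barycenters of a loop with respect to positive probability densities form a dense convex subset of its convex hull. So at each such $p$ one of them is $t(p)$. We extend this density to nearby points by (\ref{cov}), and patch by a partition of unity. This gives a positive probability density $\rho_\sharp(p,\theta)$ near $\supp\mu$ with $\int\gamma\rho_\sharp\,d\theta=t$. Then $\rho_0=(1-\mu)\rho_*+\mu\rho_\sharp$ is a positive probability density, it equals $1$ outside $\Pi$, and
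\begin{equation}\label{mean}
\int\gamma\rho_0\,d\theta=(1-\mu)c+\mu t .
\end{equation}

We shall also need to solve
\begin{equation}\label{linmean}
\int\big((u\circ\Phi_\theta)\rho_0+\gamma\varrho\big)\,d\theta=m,\qquad\int\varrho\,d\theta=0,
\end{equation}
for a given $m$ supported in $\Pi$, with $u$ and $\varrho$ supported in $\Pi$. Take $u=\mathcal A^{-1}m$. Then $\int(u\circ\Phi_\theta)\rho_0\,d\theta=m+\mu m'$, where $m'$ is smooth near $\supp\mu$. So $\varrho=-\mu\varrho[m']$ completes the solution.

\emph{Step 2: the form of the solution.} Fix an integer $N$ and consider polynomials in $\eps$,
\[
c^\eps=\sum_{n=0}^N\eps^nc_n(p),\qquad \rho^\eps=\sum_{n=0}^N\eps^n\rho_n(p,\theta),\qquad W^\eps=\sum_{n=0}^N\eps^nW_n(p,\theta).
\]
The coefficients other than $c_0$ and $\rho_0$ are to be found. They will be supported in $\Pi$, the $W_n$ will be normal to $f$, and $\rho_n$ will have mean zero for $n\ge1$.

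For small $\eps$, define $\vartheta=\vartheta^\eps(p,\theta)$ by $\int_0^\vartheta\rho^\eps(p,\zeta)\,d\zeta=\theta$. The difference $\vartheta-\theta$ is periodic in $\theta$ and vanishes outside $\Pi$. For $p=(x,y)$ put
\[
\Psi^\eps(p,\theta)=\Phi_\vartheta\big(x+\eps(\vartheta-\theta),y\big),
\]
\[
\psi(p)=\Psi^\eps(p,x/\eps),\qquad f'(p)=f(p)+\eps^2W^\eps(p,x/\eps).
\]
The map $\psi$ is the composition of
\[
(x,y)\mapsto\big(\eps\vartheta^\eps(x,y,x/\eps),y\big)\quad\text{followed by}\quad(x,y)\mapsto\Phi_{x/\eps}(x,y).
\]
Each of these two maps preserves one coordinate and is increasing in the other, with derivative bounded below uniformly for small $\eps$. Each is the identity outside $\Pi$. So $\psi$ is a diffeomorphism, isotopic to the identity, and its Jacobian is bounded below. Also $\psi(p)=\Phi_\vartheta(p)+O(\eps)$, which gives (3).

The quantities $df'$, $f'_{xy}$ and $f'_{yy}$ differ from those of $f$ by $O(\eps)$. This gives (2) and the second part of (1). Further, $f'_{xx}=f_{xx}+W^\eps_{\theta\theta}+O(\eps)$. Therefore $\kappa_{f'}-\kappa_f=\mathcal K(p,x/\eps,\eps)$ for a smooth function $\mathcal K(p,\theta,\eps)$, periodic in $\theta$. Since $\kappa$ is affine in $f_{xx}$, the coefficient of $\eps^n$ in the Taylor series of $\mathcal K$ is
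\[
\Lambda\,\partial_\theta^2W_n+(\text{terms determined by }W_0,\dots,W_{n-1}),
\]
where $\Lambda$ is the isomorphism (\ref{Lambda}) of $f$.

\emph{Step 3: the coefficients.} We choose them so that
\[
\mathcal E(p,\theta,\eps)=\mathcal K-s\big(c^\eps\circ\Psi^\eps-(1-\mu)c-\mu t\big)
\]
is $O(\eps^{N+1})$. Changing the variable from $\theta$ to $\vartheta$, we have
\begin{equation}\label{change}
\int c^\eps\circ\Psi^\eps\,d\theta=\int c^\eps\Big(\Phi_\vartheta\Big(x+\eps\int_0^\vartheta(1-\rho^\eps),\,y\Big)\Big)\rho^\eps(p,\vartheta)\,d\vartheta .
\end{equation}
By (\ref{mean}), the coefficient of $\eps^0$ in $\mathcal E$ has mean zero. So we can make it vanish by solving for a periodic $W_0$.

Let $n\ge1$, and suppose that the coefficients of lower index are chosen. The coefficient of $\eps^n$ in (\ref{change}) is $\int((c_n\circ\Phi_\vartheta)\rho_0+\gamma\rho_n)\,d\vartheta$ plus known terms. By (\ref{linmean}) we can choose $c_n$ and $\rho_n$ so that the coefficient of $\eps^n$ in $\mathcal E$ has mean zero. We then choose $W_n$ so that it vanishes. All the known terms vanish outside $\Pi$, so the new coefficients can be taken with support in $\Pi$.

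\emph{Step 4: the remainder.} Put $\mathcal E^\eps(p)=\mathcal E(p,x/\eps,\eps)$ and
\[
c'=c^\eps+(\mathcal E^\eps/s)\circ\psi^{-1}.
\]
Then (\ref{stepeq}) holds exactly. We have $\|\mathcal E^\eps\|_{C^r}=O(\eps^{N+1-r})$ and $\|\psi\|_{C^r}=O(\eps^{-r})$. Since the Jacobian of $\psi$ is bounded below, $\|\psi^{-1}\|_{C^r}$ is bounded by a constant times a power of $1/\eps$ whose exponent depends only on $r$. Hence $\|c'-c^\eps\|_{C^r}=O(\eps^{N-N_0})$, where $N_0$ depends only on $r$. We take $N>N_0$ and then $\eps$ small. This proves (1).
\end{proof}

\begin{prop}\label{dense}
The pair $k$ lies in the closure of $\mathcal R(\mathcal C)$.
\end{prop}

\begin{proof}
Take $f$, $D_\iota$, $\xi$ and $\varphi$ from Proposition \ref{initial}. Let $C\subset\Omega$ be a compact neighborhood of $\kappa_f(M)$. We say that a map $c:M\to\R^2$ is \emph{$\delta$-spread} if
\[
C\subset\Int\conv c(I(p,\delta))\qquad\text{for all }p\in M_0 .
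\]
By compactness, this condition is open in the $C^0$ topology.

Cover $M_0$ by boxes $V_1,\dots,V_n$. Choose functions $b_i\ge0$, compactly supported in $V_i$, with $\sum b_i=1$ on $M_0$. Take $\delta$ so small that $I(p,2^n\delta)\subset V_i$ for $p\in\supp b_i$.

\emph{Step 1: a first diffeomorphism.} There are points $p_1,\dots,p_l$ whose values under $k$ are extreme points of $\conv k(M)$, and such that $C\subset\Int\conv\{k(p_a)\}$. These values are not in $\Omega$, so the $p_a$ are not in $\varphi(\bigcup D_\iota)$. Choose disjoint closed discs $B_a$ about the $p_a$, disjoint from $\varphi(\bigcup D_\iota)$. We take them so small that $C\subset\Int\conv k(B)$ for every set $B$ that meets all of them.

By property (4) and compactness, there are finitely many compact arcs in $\Int M_0$, orthogonal to $\xi$, such that every $I(p,\delta)$ with $p\in M_0$ crosses one of them at a point interior to both. Replace each arc by $l$ nearby arcs of the orthogonal foliation, labeled $1,\dots,l$. They can all be taken on different leaves, so that they are pairwise disjoint. Thicken them to disjoint closed discs. Enlarge each $D_\iota$ slightly to a disc $D_\iota^+$ that misses these discs, lies in the domain of $\varphi$, and has image disjoint from the $B_a$.

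Two orientation preserving embeddings of a finite disjoint union of closed discs into $M$ are ambient isotopic \cite[Chapter 8]{H}. So there is a diffeomorphism $\varphi_0$, isotopic to the identity, that equals $\varphi$ on the $D_\iota^+$ and sends every arc labeled $a$ into $B_a$. Then $k\circ\varphi_0$ is $\delta$-spread.

\emph{Step 2: the induction.} For a small constant $s_*>0$, the map
\[
t=\frac{\kappa_f-s_*\,k\circ\varphi_0}{1-s_*}
\]
has values in $C$. On the $D_\iota^+$ it equals $\kappa_f=k\circ\varphi_0$. Choose $s_0:M\to[s_*,1]$ equal to $1$ on the $D_\iota$ and to $s_*$ outside the $D_\iota^+$. Put $s_i=s_{i-1}+b_i(1-s_0)$, so that $s_n=1$.

Fix $r$. We construct immersions $f_i\in\mathcal C$, diffeomorphisms $\varphi_i$ isotopic to the identity, and pairs $k^{(i)}$ arbitrarily $C^r$-close to $k$. We require that $\xi$ be noncharacteristic for $f_i$, that $k^{(i)}\circ\varphi_i$ be $2^i\delta$-spread, and that
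\begin{equation}\label{induction}
\kappa_{f_i}=s_i\,k^{(i)}\circ\varphi_i+(1-s_i)\,t .
\end{equation}
For $i=0$ we take $f_0=f$ and $k^{(0)}=k$.

Given the objects of index $i-1$, apply Lemma \ref{step} on $V_i$ to $f_{i-1}$, with the length $2^{i-1}\delta$ and
\[
c=k^{(i-1)}\circ\varphi_{i-1},\qquad s=s_i,\qquad \mu=(s_i-s_{i-1})/s_i .
\]
This is possible because $\supp\mu\subset M_0\cap\supp b_i$. Put
\[
f_i=f',\qquad\varphi_i=\varphi_{i-1}\circ\psi,\qquad k^{(i)}=c'\circ\varphi_{i-1}^{-1}.
\]
Then (\ref{stepeq}) gives (\ref{induction}). Since $\varphi_{i-1}$ is fixed before $\eta$ is chosen, $k^{(i)}$ is as $C^r$-close to $k^{(i-1)}$ as we wish.

It remains to check that $k^{(i)}\circ\varphi_i=c'\circ\psi$ is $2^i\delta$-spread. The map $(x,y)\mapsto(x,y+d)$ moves points along the leaves by at most $2^{i-1}\delta$. So the image of $I(p,2^i\delta)$ under it contains $I(p,2^{i-1}\delta)$. As $\psi$ is within $\eta$ of this map and $c'$ is within $\eta$ of $c$, the claim holds for small $\eta$.

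For $i=n$, equation (\ref{induction}) says that $f_n\circ\varphi_n^{-1}\in\mathcal C$ has curvatures $k^{(n)}$. Since $r$ is arbitrary, the proposition follows.
\end{proof}

\section{Generic immersions and exact solutions}

Given an immersion $f$, let $J$ be the Jacobian of $\kappa_f$ with respect to a fixed area form, and let $\Sigma=\{J=0\}$. We consider the following properties.
\begin{itemize}
\item[$(T_1)$] Every point has a noncharacteristic line.
\item[$(T_2)$] $dJ\neq0$ on $\Sigma$.
\item[$(T_3)$] The function $F_\Sigma$, obtained by evaluating $F$ on the tangent lines of $\Sigma$, has only simple zeros.
\end{itemize}

\begin{lemma}\label{generic}
The immersions satisfying $(T_1)$, $(T_2)$ and $(T_3)$ are dense.
\end{lemma}

\begin{proof}
We use Thom's transversality theorem for $j^4f$. Property $(T_1)$ fails in codimension $4$. On the remaining jets Lemma \ref{submersion} applies. The $2$-jets of maps of the plane with $J=0$ and $dJ=0$ form a finite union of submanifolds of codimension at least $3$, and this gives $(T_2)$.

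Where $dJ\ne0$, the line $\ker dJ$ is determined by $D\kappa_f$ and $D^2\kappa_f$. By Lemma \ref{submersion}, these can be kept fixed while $j^2f$ varies. So the condition $P=Q=0$ on this line has codimension $4$. Away from it, the equations $J=0$ and $F(\ker dJ)=0$ define a submanifold of codimension $2$. Transversality to this submanifold is $(T_3)$.
\end{proof}

\begin{prop}\label{open}
If $f\in\mathcal C$ satisfies $(T_1)$, $(T_2)$ and $(T_3)$, then $\kappa_f$ is an interior point of $\mathcal R(\mathcal C)$.
\end{prop}

\begin{proof}
Here $k$ denotes any pair close to $\kappa_f$, and a quantity is \emph{small} if it tends to zero in $C^\infty$ as $k\to\kappa_f$. By $(T_2)$, after composing $k$ with a diffeomorphism close to the identity we may assume that its Jacobian $J_k$ has the zero set $\Sigma$.

\emph{Step 1: the zeros of $F_\Sigma$.} Fix a short closed arc $I\subset\Sigma$ about a zero of $F_\Sigma$. By $(T_1)$, Lemma \ref{submersion} and the implicit function theorem, for every $p\in I$ there is a small $w_p$ with
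\[
j^2_p\kappa_{f+w_p}=j^2_pk .
\]
We take for $w_p$ a polynomial of degree at most four, depending continuously on $p$, times a fixed cutoff function. By $(T_3)$, the function $F_\Sigma$ computed for $f+w_p$ has exactly one zero in $I$. This defines a continuous map from $I$ to itself, and we take $p$ to be a fixed point.

We do this near every zero, with disjoint supports. The result is an immersion $f_1$, close to $f$, for which $F_\Sigma$ has simple zeros and the $2$-jet of $k-\kappa_{f_1}$ vanishes at each of them.

\emph{Step 2: the curve $\Sigma$.} Take coordinates $(x,y)$ on a collar of each component, with $\Sigma=\{x=0\}$ and $y$ periodic. Let $\Lambda$ be the map (\ref{Lambda}) of $f_1$ along $\Sigma$. Its determinant has the same simple zeros as $F_\Sigma$. So if $u:\Sigma\to\R^2$ is small and vanishes at these zeros, then $\Lambda^{-1}u$ is smooth and small.

Put $w_2=\Lambda^{-1}(k-\kappa_{f_1})|_\Sigma$ and $f_2=f_1+\frac12x^2w_2(y)$. Since $\kappa$ is affine in $f_{xx}$, we have $\kappa_{f_2}=k$ on $\Sigma$. At a zero of $F_\Sigma$, the $1$-jet of $w_2$ vanishes, so the $3$-jet of $f_2-f_1$ vanishes. Hence the $1$-jet of $k-\kappa_{f_2}$ vanishes there, and we may put
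\[
w_3=\Lambda^{-1}\partial_x(k-\kappa_{f_2})|_\Sigma,\qquad f_3=f_2+\tfrac16x^3w_3(y).
\]
We cut off $f_3-f_1$ away from $\Sigma$ by a fixed function. Now $\kappa_{f_3}$ and $k$ have the same $1$-jet along $\Sigma$. Therefore
\[
\kappa_{f_3}=k+J_k^2\,m
\]
for a small map $m:M\to\R^2$.

\emph{Step 3: the diffeomorphism.} Let $B:\R^2\to TM$ be the adjugate of $dk$, so that $dk\circ B=J_k\,\mathrm{Id}$. For $u:M\to\R^2$ put $\varphi(p)=\exp_p(J_k\,Bu)$. Taylor's formula gives
\[
k\circ\varphi=k+J_k^2\big(u+G(p,u)\big),
\]
where $G$ is smooth and $G(p,u)=O(|u|^2)$, with bounds uniform in $k$. By the implicit function theorem, the equation $u+G(p,u)=m$ has a small solution. Then $\varphi$ is a diffeomorphism close to the identity, and $f_3\circ\varphi^{-1}\in\mathcal C$ has curvatures $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generic} and Proposition \ref{open}, the interior of $\mathcal R(\mathcal C)$ is dense in $\mathcal R(\mathcal C)$. So the first assertion follows from the reduction (\ref{prepared}) and Proposition \ref{dense}.

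The pairs that are not admissible form an open set, because the rays are closed. By Proposition \ref{necessary}, this set is disjoint from $\mathcal R(\mathcal C)$. By (a), its union with the interior of $\mathcal R(\mathcal C)$ meets the pairs surrounding the origin in an open and dense subset. This proves the second assertion.
\end{proof}

\section{Embeddings, singular sets and the Gauss--Bonnet type formulas}

\begin{thm}\label{embedded}
There is an open and dense set $\mathcal G\subset C^\infty(M,\R^2)$ with the following properties for every $k\in\mathcal G$.
\begin{enumerate}
\item Let $M$ be a sphere. Then $k=(K,K^N)$ for an embedding into $\R^4$ if and only if $k(M)$ meets $L_0$, or $k$ surrounds the origin and $k(M)$ meets both $L_1$ and $L_{-1}$.
\item Let $M$ be a torus. Then $k=(K,K^N)$ for an embedding if and only if $k$ surrounds the origin.
\item Let $M$ have genus at least two, and suppose that $k_1+\lambda k_2$ takes a positive value for each $\lambda\in[-1,1]$. Then $k=(K,K^N)$ for an embedding if and only if $k$ surrounds the origin and $k(M)$ meets $L_0$ or both $L_1$ and $L_{-1}$.
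\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal U$ be the interior of the set of pairs that come from embeddings. Let $\mathcal G$ consist of the pairs $k\notin\partial\mathcal U$ for which $0$ is a regular value and $k(M)$ is not contained in a line. This set is open and dense. A pair in $\mathcal G$ that satisfies the stated conditions lies in $\overline{\mathcal U}$ by Theorem \ref{main}, and hence in $\mathcal U$.

Conversely, let $k\in\mathcal G$ come from an embedding. If $0\in k(M)$, then $k$ surrounds the origin and meets all the rays. So suppose that $0\notin k(M)$. The mean value of $k$ is interior to $\conv k(M)$, and by (\ref{GB}) it is a positive multiple of $(\chi,0)$. This proves (2). If $\chi\ne0$, Proposition \ref{necessary} shows that $k(M)$ meets $L_0$ or both $L_{\pm1}$.

If $\chi>0$ and both $L_{\pm1}$ are met, then $\conv k(M)$ contains a point of the negative first axis. So $k$ surrounds the origin, which proves (1). In the same way, $k$ surrounds the origin if $\chi<0$ and $L_0$ is met. Finally, suppose that both $L_{\pm1}$ are met and $k$ does not surround the origin. Then $ak_1+bk_2\le0$ for some $(a,b)\ne(0,0)$. Evaluation on the two rays gives $a\ge|b|$, which is excluded in (3).
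\end{proof}

We turn to the components $g_1,g_2$ of the Gauss map, with Jacobians $J(g_1)=\frac12(K+K^N)$ and $J(g_2)=\frac12(K-K^N)$. We use two results of \cite{DHS}. First, the immersions with the property called $(G_3)$ there are open and dense. For them $0$ is a regular value of $J(g_i)$, and $g_i$ has only folds and cusps. Second, for an embedding with this property, the numbers $\mathcal S_i^\pm$ of positive and negative cusps of $g_i$ satisfy
\begin{equation}\label{Quine}
\mathcal S_i^+-\mathcal S_i^-=2\chi(\{J(g_i)<0\}).
\end{equation}
Unless $M$ is a sphere, both singular sets are nonempty, since otherwise some $g_i$ would be a covering map.

\begin{thm}\label{singular}
Let $u_1,u_2:M\to\R$ have $0$ as a regular value, and let their zero sets be nonempty and transverse to each other. The following are equivalent for a class $\mathcal C$.
\begin{enumerate}
\item There is $f\in\mathcal C$ with property $(G_3)$ such that $J(g_i)$ and $u_i$ have the same sign at every point, for $i=1,2$.
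\item Either $e=0$, or $u_1$ and $u_2$ are both negative at some point.
\end{enumerate}
In particular, every isotopy class of embeddings contains one for which the singular set of $g_i$ is $\{u_i=0\}$, for $i=1,2$.
\end{thm}

\begin{proof}
We use $(J(g_1),J(g_2))$ as linear coordinates in the plane of curvatures. Then $L_0$ is the diagonal of the first quadrant, and $L_{\pm1}$ are the two sides of the third quadrant.

Suppose that $u_1$ and $u_2$ are never both negative. By transversality their zero sets are disjoint, and each function is positive on the zero set of the other. So the curvatures of an immersion as in (1) miss $L_1$ and $L_{-1}$, and $e=0$ by Proposition \ref{necessary}.

Now assume (2). The map $u=(u_1,u_2)$ meets two open quadrants separated by the first axis and two separated by the second. So it meets at least three. Multiplying the $u_i$ by positive functions, we can make $u$ take any finitely many given values in these quadrants. We may therefore assume that $u$ surrounds the origin, and that it meets $L_0$ if it meets the first open quadrant.

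The pair is then admissible. If the third open quadrant is not met, then $L_0$ is met and $e=0$. If the first and third are both met, then by connectedness $L_0$ and one of $L_{\pm1}$ are met. If the first is not met, then each $u_i$ is negative on the zero set of the other, so both $L_{\pm1}$ are met.

By Theorem \ref{main} and the density of $(G_3)$, there is $f\in\mathcal C$ with property $(G_3)$ whose two Jacobians are $C^\infty$-close to $u_1$ and $u_2$. A transverse pair of curves is stable. So a diffeomorphism close to the identity carries the zero sets of the $u_i$, with their sides, to those of the $J(g_i)$. We compose $f$ with it.
\end{proof}

\begin{cor}\label{cusps}
Let $n_1,n_2$ be any integers. Every isotopy class of embeddings of $M$ contains one with property $(G_3)$ such that $\mathcal S_i^+-\mathcal S_i^-=2n_i$ for $i=1,2$.
\end{cor}

\begin{proof}
Take for $\{u_i<0\}$ a union of discs, or a disc with holes, of Euler characteristic $n_i$, and put the boundaries in general position. Apply Theorem \ref{singular} and (\ref{Quine}).
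\end{proof}

The last example shows that the condition on the rays does not follow from the integral formula (\ref{GB}).

\medskip
\noindent{\bf Example 1.} Let $k=(\cos\phi,\sin\phi)$ for a function $\phi:M\to\R$. If $\phi(M)$ has length greater than $\pi$, then $k$ surrounds the origin. So for every $e$ there is an area form for which $k$ satisfies (\ref{GB}). The rays have the angles $0$ and $\pm\frac{3\pi}4$.

If $\phi(M)=[-\frac{2\pi}3,\frac{2\pi}3]$, all pairs near $k$ meet only $L_0$. None of them comes from an immersion with $e\ne0$. For each knot type, a generic one comes from an embedding of that type.

If $\phi(M)=[\frac\pi{12},\frac{7\pi}6]$, all pairs near $k$ meet only $L_1$. A generic one comes from an immersion with $e=2\chi$, and no other value of $e$ occurs. Unless $M$ is a torus, none of them comes from an embedding.

\end{document}
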